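# Edge Observables of a Black Hole at Fixed Mass and Exterior Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing the interior of a black hole from a spatial slice produces infinitely many observables on the resulting boundary. We determine the values they can take in (3+1) dimensional vacuum gravity when the boundary is a stable apparent horizon. Every smooth value with positive area element occurs, at every mass above the irreducible mass. The geometry can moreover be exactly Schwarzschild outside any prescribed radius larger than the Schwarzschild radius. The same edge values are compatible with every nearby time-symmetric bulk geometry. On maximal slices and their boosts at the edge, the Penrose inequality is therefore the only relation between the edge observables and the Hamiltonian. The proof uses the analogy between the edge and an ideal fluid.

## I. Introduction

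The area law for black hole entropy has long suggested that a horizon carries degrees of freedom of its own. Balachandran, Chandar and Momen [1] gave this idea a canonical form. They showed that a slice with an inner boundary has infinitely many edge observables, which generate the diffeomorphisms of the boundary and commute with the Hamiltonian. They proposed the resulting degeneracy as a source of entropy. Two questions must be answered before the proposal can be assessed:

(1) What are the orbits of the edge symmetry?

(2) Which orbits does a black hole of given mass and area actually carry?

The first question is well understood. The algebra has been enlarged by boosts of the normal plane [2,3], and Donnelly, Freidel, Moosavian and Speranza [4] classified its coadjoint orbits of positive area. They are labelled by the total area and by a vorticity function, taken up to area-preserving diffeomorphisms.

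Commutation with the Hamiltonian says nothing about the second question, since it only relates points of a single orbit. Horizon charges have been studied perturbatively about stationary black holes [5,6]. In the recent reduction of gravity on a null segment [7], the superselection sectors are labelled by the orbits that meet the image of the moment map, but no horizon condition or total mass enters there. For horizons one might expect strong restrictions, because a stable axisymmetric horizon obeys $8\pi|J|\le A$ [8].

The closest existence results concern Bartnik's mass. Mantoulidis and Schoen [9] extended stable time-symmetric horizons to data with mass arbitrarily near the Penrose bound. Miao and Xie [10] did so in vacuum for positively curved horizons, and Lin [11] treated stable rotating horizons with matter allowed. These works start from a horizon geometry already assumed to be stable. They do not decide which edge values are compatible with stability.

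In this paper we answer the second question for the nonlinear vacuum constraints. *Every* orbit occurs, at every mass above the irreducible mass, behind one and the same Schwarzschild exterior. The reason is that the vorticity can be stirred, without changing its orbit, until the gravitational field it produces is weak.

Several tools are borrowed. The stirring comes from hydrodynamics [12]. The use of rapid oscillations in place of matter follows [13], and spherically averaged radiation was used to reach Schwarzschild or Kerr exteriors in [14]. The final gluing is that of Corvino [15] and Chruściel and Delay [16].

Section II recalls the edge observables and states the results. Section III treats the fluid problem. Section IV solves the constraints in a collar around the horizon, and Section V joins the collar to the bulk. Section VI deals with boosts and completes the proofs. Section VII discusses degeneracy and complementarity.

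## II. The Observables at the Edge and Their Values

Let $\Sigma=[a,\infty)\times S^2$ and $S=\partial\Sigma$, and set $G=1$. An *exterior* is a smooth asymptotically flat solution $(q,K)$ on $\Sigma$ of

$$R(q)=|K|^2-(\mathrm{tr}K)^2,\qquad \mathrm{div}K=d\,\mathrm{tr}K. \tag{2.1}$$

Here $K(X,X')=\langle\nabla_Xe_0,X'\rangle$, with $e_0$ the future unit normal. The value of the Hamiltonian is the ADM energy $M$.

Let $\nu$ be the unit normal of $S$ pointing into $\Sigma$. Let $\varepsilon$ be the area form of $S$, and put $\omega=K(\nu,\cdot)|_{TS}$. The observables of [1] are $\frac1{16\pi}\int q_{ab}\mathcal L_Wp^{ab}$, where $p^{ab}=\sqrt q\,(K^{ab}-q^{ab}\mathrm{tr}K)$ and $W$ is compactly supported and tangent to $S$. Integrating by parts and using (2.1) turns them into surface integrals. They and the boost generators [2,3] are

$$\mathcal D_W=\frac1{8\pi}\oint_S\omega(W)\,\varepsilon,\qquad \mathcal A_f=\frac1{8\pi}\oint_Sf\,\varepsilon. \tag{2.2}$$

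Giving the values of all of these is the same as giving the pair $(\varepsilon,\omega)$, which we call the *edge data*.

Diffeomorphisms act on edge data by pull-back. An *edge boost* replaces $\Sigma$, within a collar, by another spacelike slice of the same spacetime with the same boundary. It changes $\omega$ by an exact form, as we check in Section VI. The orbit is thus determined by

$$A=\oint\varepsilon\qquad\text{and}\qquad w=d\omega/\varepsilon,$$

with $w$ taken up to area-preserving diffeomorphisms. Among its invariants are the Casimirs $\oint w^j\varepsilon$ [4]. The irreducible mass is $m_0=\sqrt{A/16\pi}$.

We call $S$ a *horizon* if the following hold.

**(H1)** Both null second fundamental forms of $S$ vanish.

**(H2)** $\Sigma$ is foliated by spheres, starting with $S$ and going out to infinity. The outward null expansion $\theta_+$ is positive on every leaf other than $S$, and its outward derivative is positive at $S$.

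Such an $S$ is a strictly stable marginally outer trapped surface [17]. It is also outermost, since any other enclosing surface has $\theta_+>0$ where it touches the last leaf that it meets.

**Theorem 1.** *Let $\varepsilon$ be any smooth positive area form on $S^2$ and $\omega$ any smooth one-form. Let $m>m_0$ and $s_*>2m$. There is an exterior such that*

1. *$S$ is a horizon with edge data $(\varepsilon,\omega)$;*
2. *outside a compact collar, the data are those of the static Schwarzschild slice of mass $m$ at area radius $s\ge s_*$.*

*It is an edge boost of a maximal exterior whose boundary is a horizon and is its only closed minimal surface.*

The bulk need not be spherically symmetric.

**Theorem 2.** *Fix $A$, $m>m_0$ and $s_*>2m$. There are a shell $\Omega$ in the Schwarzschild region $2m<s<s_*$, an integer $k$, and a $C^k(\bar\Omega)$ neighbourhood $\mathcal V$ of the Schwarzschild metric with the following property.*

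*Let $g_{\rm out}$ be a smooth asymptotically flat, scalar-flat metric on $\bar\Omega$ and the region beyond it, whose restriction to $\bar\Omega$ lies in $\mathcal V$. Then all edge data of total area $A$ occur on an exterior equal to $(g_{\rm out},0)$ beyond $\Omega$. Condition (H1) holds, and (H2) holds up to the outer boundary of $\Omega$.*

The neighbourhood $\mathcal V$ does not depend on the edge data, so bulk and edge can be prescribed independently. The mass range in Theorem 1 is sharp in the following sense.

**Corollary.** *Consider the maximal exteriors whose boundary is a horizon and is their only closed minimal surface, together with their edge boosts. A triple $(\varepsilon,\omega,M)$ occurs in this class if and only if $M>m_0$, or $M=m_0$ and $d\omega=0$.*

The scaling $(q,K)\to(\lambda^2q,\lambda K)$ multiplies $\varepsilon$ by $\lambda^2$ and leaves $\omega$ fixed. We may therefore take $A=4\pi$ and $m_0=\frac12$.

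Area forms of equal total area are related by an orientation-preserving diffeomorphism. Every such diffeomorphism of $S^2$ is isotopic to the identity [18], so it extends to $\Sigma$ as the identity outside a thin collar. We may therefore also take $\varepsilon=\varepsilon_0$, the area form of the unit round metric $\gamma_0$.

## III. The Ideal Fluid

We now regard $w$ as the vorticity of an incompressible fluid on the unit sphere $\{|x|=1\}$. The operators $\Delta_0$, $D$ and $*$ refer to $\gamma_0$, with $d{*}d\beta=(\Delta_0\beta)\varepsilon_0$. For $v$ of zero mean, put

$$\omega[v]=*d\Delta_0^{-1}v,\qquad\text{so that}\qquad d\omega[v]=v\varepsilon_0 .$$

We want to stir $w$ until its velocity field is small. A small remnant of prescribed shape will be kept, to be used later to cancel the total angular momentum. Let $Y=x_1x_2$.

**Lemma 1.** *Let $w\not\equiv0$ be smooth with zero mean. There are positive numbers $\delta_n\to0$ and area-preserving diffeomorphisms $\Phi_n$ such that $\omega_n=\omega[w\circ\Phi_n]$ satisfies*

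$$\delta_n^{-1}\omega_n\to\omega[Y]\quad\text{in }C^{0,1/2}. \tag{3.1}$$

This is an instance of the known description of weak closures of orbits [12]. We give a proof for smooth maps of the sphere.

*Proof.* First consider two ordered finite families of disjoint smooth closed discs, with corresponding discs of equal area. We claim that an area-preserving diffeomorphism carries one family to the other.

Take any orientation-preserving $F_0$ that does so, and write $F_0^*\varepsilon_0-\varepsilon_0=d\lambda$. The integral of $\lambda$ around each boundary circle of the first family is zero. After subtracting an exact form, $\lambda$ therefore pulls back to zero on these circles. Moser's vector field [18], defined by $\iota_X(\varepsilon_0+\sigma d\lambda)=-\lambda$ for $0\le\sigma\le1$, is then tangent to them. Composing $F_0$ with its time-one flow proves the claim.

Next cut the sphere into $l$ cells $Q_i$ of equal area, which are rectangles in cylindrical coordinates and whose diameters tend to zero as $l\to\infty$. Let $w_i$ and $Y_i$ be the cell averages, and put

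$$P_{ij}=\frac1l\Big(1+\frac{\delta\,Y_iw_j}{V}\Big),\qquad V=\frac1l\sum_jw_j^2 .$$

For fixed small $\delta>0$ and all large $l$, the entries are positive. All row and column sums equal one, and $\sum_jP_{ij}w_j=\delta Y_i$.

Choose disjoint discs $D_{ij}\subset Q_i$, and disjoint discs $D'_{ij}\subset Q_j$, both of area $(1-1/l)P_{ij}\,4\pi/l$. Let $\Phi$ be area-preserving with $\Phi(D_{ij})=D'_{ij}$. The average of $w\circ\Phi$ over $Q_i$ is $\delta Y_i+o(1)$, uniformly in $i$. Hence $w\circ\Phi\to\delta Y$ weak-$*$ in $L^\infty$ as $l\to\infty$.

The map $v\mapsto\omega[v]$ is bounded from $L^p$ to $W^{1,p}$, which embeds compactly in $C^{0,1/2}$ for $p>4$. So $\omega[w\circ\Phi]\to\delta\,\omega[Y]$ in $C^{0,1/2}$. A diagonal choice with $\delta\to0$ gives (3.1). ∎

The angular momentum of the remnant can be steered. Define $\{\cdot,\cdot\}$ by $dv\wedge dv'=\{v,v'\}\varepsilon_0$. For $t\in\mathbb R^3$, let $\Theta_t$ be the time-one flow of the vector field $v\mapsto\{\sum_it_i\{Y,x_i\},v\}$. It preserves area. Put

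$$j(t)=\oint x\,(Y\circ\Theta_t)\,\varepsilon_0\in\mathbb R^3 .$$

Then $j(0)=0$, and an integration by parts gives its derivative there:

$$\Gamma_{ik}=\partial_ij_k(0)=\oint\{Y,x_i\}\{Y,x_k\}\,\varepsilon_0 .$$

Up to signs, the three brackets are $x_1x_3$, $x_2x_3$ and $x_1^2-x_2^2$, so $\Gamma$ is invertible. Fix $t_0>0$ such that

$$|t-\Gamma^{-1}j(t)|\le t_0/2\qquad\text{for }|t|\le t_0. \tag{3.2}$$

The gravitational field will slightly distort the area form of the horizon, and we must allow for this. Let $\|u-1\|_{C^2}\le\frac12$, and let $\bar u$ be the mean of $u$. Solve $\Delta_0z=u/\bar u-1$, and let $\Psi_u$ be the inverse of the time-one flow of $-Dz/(1+\sigma\Delta_0z)$, $0\le\sigma\le1$. Moser's computation gives

$$\Psi_u^*\varepsilon_0=(u/\bar u)\,\varepsilon_0. \tag{3.3}$$

The map $u\mapsto\Psi_u$ is bounded and continuous from $C^2$ to $C^2$, and $\Psi_1=\mathrm{id}$. If $u\in C^j$, then $\Psi_u\in C^j$.

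Now define $\beta=\beta_n(u,t)$, of zero mean, by

$$d\big(u^{-1}{*}d\beta\big)=d\eta,\qquad \eta=\Psi_u^*\Theta_t^*\omega_n. \tag{3.4}$$

This is a uniformly elliptic equation in divergence form. By Schauder estimates, $\beta$ depends continuously on $(u,t)$ in $C^{1,1/2}$, and

$$\|\beta\|_{C^{1,1/2}}\le C\|\eta\|_{C^{0,1/2}}\le C'\delta_n. \tag{3.5}$$

Let $n\to\infty$ and $u\to1$ in $C^2$. By (3.1), $\delta_n^{-1}\eta\to\Theta_t^*\omega[Y]$ in $C^{0,1/2}$, and so $\delta_n^{-1}\beta\to\Delta_0^{-1}(Y\circ\Theta_t)$. Since $\Delta_0x=-2x$,

$$J_n(u,t):=-2\delta_n^{-1}\oint x\,\beta\,\varepsilon_0\;\longrightarrow\;j(t), \tag{3.6}$$

uniformly for $|t|\le t_0$.

If $w\equiv0$, we set $\Phi_n=\mathrm{id}$ and $\omega_n=\beta=0$, and omit the parameter $t$ and the condition $J_n=0$ in what follows.

## IV. How the Edge Couples to a Collar

Let $e=dr^2+r^2\gamma_0$ be the flat metric on $r\ge a$, with $a=\frac14$. We use the conformal method with the reflecting boundary condition of Bowen and York [19]. If $\hat K$ is transverse and traceless for $e$, then

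$$q=\phi^4e,\qquad K=\phi^{-2}\hat K \tag{4.1}$$

is a maximal solution of (2.1) with minimal boundary, provided that $\rho=|\hat K|_e^2$ and

$$\Delta\phi=-\tfrac18\rho\,\phi^{-7},\qquad \Big(\partial_r+\frac1{2a}\Big)\phi\Big|_{r=a}=0,\qquad \phi\to c>0\ \text{ at infinity}. \tag{4.2}$$

### A. The momentum constraint

For a one-form $\xi$ on the sphere, let $(\mathcal S\xi)_{AB}=D_A\xi_B+D_B\xi_A$. For a function $\psi(r,x)$, define the odd-parity tensor

$$\hat K[\psi]=r^{-2}(dr\otimes\alpha+\alpha\otimes dr)-\mathcal S(*d\,\partial_r\psi),\qquad \alpha=*d(\Delta_0+2)\psi, \tag{4.3}$$

where $d$ acts on the sphere. It is traceless, and $\hat K_{rr}=0$. The radial part of its divergence is $r^{-4}D^A\alpha_A=0$. The tangential part is $r^{-2}(\partial_r\alpha_A+D^B\hat K_{AB})$. This also vanishes, because $\mathrm{div}\,\mathcal S(*dv)=*d(\Delta_0+2)v$ on the unit sphere.

### B. The Hamiltonian constraint

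**Lemma 2.** *Let $\rho\ge0$ be bounded and vanish for $r\ge r_2$. Then (4.2) has a unique positive solution in $W^{2,p}_{\rm loc}$, $p>3$. Suppose that such sources converge weak-$*$ in $L^\infty$ and that the constants $c$ converge to a positive limit. Then the solutions converge in $C^1$ on compact subsets of $r\ge a$, and smoothly on compact subsets of $r>r_2$.*

*Proof.* Let $\phi_0=1+a/r$ and $y^*=a^2y/|y|^2$. The Green function for the boundary condition is

$$\mathcal G(x,y)=\frac1{4\pi}\Big(\frac1{|x-y|}+\frac a{|y|\,|x-y^*|}\Big)>0 .$$

The map $\phi\mapsto c\phi_0+\frac18\int\mathcal G\rho\,\phi^{-7}$ sends the continuous functions $\phi\ge c\phi_0$ on $a\le r\le r_2$ into a precompact subset of the same set. Schauder's theorem gives a solution.

Given two solutions, let $v$ be their difference divided by $\phi_0$. In the scalar-flat metric $\phi_0^4e$, it has zero normal derivative, decays like $1/r$, and satisfies $v\Delta v\ge0$. Integration by parts gives $v=0$.

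Along a convergent sequence of sources, the solutions are bounded below, and hence bounded in $W^{2,p}_{\rm loc}$. Every subsequential limit solves the limiting integral equation, so uniqueness gives convergence. The convergence is smooth where the functions are harmonic. ∎

### C. A model shell

The mass difference $m-m_0$ will be carried by waves that imitate a spherical shell of matter. Choose a smooth function $b$ with compact support in $(2m,s_*)$ and $\int b^2=1$. For $\mu$ in a small interval $I=[m-\mu_0,m+\mu_0]$, put

$$g_\mu=\frac{ds^2}{1-2M_\mu(s)/s}+s^2\gamma_0,\qquad M_\mu(s)=\tfrac12+(\mu-\tfrac12)\int_1^sb^2,\qquad s\ge1 .$$

For small $\mu_0$ we have $2M_\mu<s$ whenever $s>1$. The spheres $s>1$ therefore have positive mean curvature. The scalar curvature is $4(\mu-\frac12)b^2/s^2$.

Introduce the isotropic radius by $d\log r=ds/(s\sqrt{1-2M_\mu/s})$, with $r=a$ at $s=1$. Then $g_\mu=\phi_\mu^4e$ with $\phi_\mu^2=s/r$, and

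$$\phi_\mu=1+\frac ar\ \text{ inside the shell},\qquad \phi_\mu=c_\mu+\frac{\mu}{2c_\mu r}\ \text{ outside it}. \tag{4.4}$$

Here $c_\mu>0$ is smooth in $\mu$. The function $\phi_\mu$ solves (4.2) with $c=c_\mu$ and

$$\rho=\rho_\mu=4(\mu-\tfrac12)\,b^2\phi_\mu^{12}/s^2 .$$

After shrinking $I$, fix radii $a<r_0<r_1<r_2<r_3<r_4$ such that every $\rho_\mu$ is supported in $(r_1,r_2)$, and such that the sphere $r=r_4$ has area radius less than $s_*$ in $g_m$. Let $\Omega=\{r_3<r<r_4\}$.

Let $Z_1,\dots,Z_5$ be an orthonormal basis of real spherical harmonics of degree two, and put $\sigma_i=\mathcal S(*dZ_i)$. The function $\kappa=\frac12\sum_i|\sigma_i|^2_{\gamma_0}$ is rotation invariant, hence constant. It is positive because $\mathrm{div}\,\sigma_i=-4{*}dZ_i\ne0$. The smooth function

$$B_\mu(r)=2\sqrt{(\mu-\tfrac12)/\kappa}\;\,r^2\phi_\mu^6\,b/s$$

satisfies $\kappa r^{-4}B_\mu^2=\rho_\mu$.

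### D. The vacuum collar

Let $\chi(r)$ be a cutoff equal to one on $[a,r_0]$ and zero for $r\ge r_1$. Let $\beta^\perp$ be $\beta_n(u,t)$ with its degree-one part removed. Define

$$\psi=\chi(r)\,(\Delta_0+2)^{-1}\beta^\perp+B_\mu(r)\sum_{i=1}^5\frac{\sin(inr)}{in}\,Z_i, \tag{4.5}$$

where $in$ is the product of the two integers. Let $\phi$ solve (4.2) with $\rho=|\hat K[\psi]|_e^2$ and $c=c_\mu$. It depends continuously on $(u,t,\mu)$ by Lemma 2.

The two terms of (4.5) have disjoint supports. By (3.5), the first contributes $O(\delta_n)$ to $\hat K$ in $C^{0,1/2}$. The second contributes

$$-B_\mu\sum_i\cos(inr)\,\sigma_i+O(1/n).$$

The products $\cos(inr)\cos(i'nr)$ tend weakly to $\frac12\delta_{ii'}$. Hence $|\hat K|_e^2-\rho_\mu\to0$ weak-$*$ in $L^\infty$.

Apply Lemma 2, and then the boundary Schauder estimate on $r\le r_1$, where the source tends to zero in $C^{0,1/2}$. We obtain

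$$\phi-\phi_\mu\to0\quad\text{in }\ C^1(a\le r\le r_4),\quad C^{2,1/2}(a\le r\le r_0),\quad C^\infty(\bar\Omega). \tag{4.6}$$

The argument applies along any sequence of parameters with $\mu$ convergent. So (4.6) is uniform for $\|u-1\|_{C^2}\le\frac12$, $|t|\le t_0$ and $\mu\in I$.

Near $S$ we have $\partial_r\psi=0$ and $\alpha=*d\beta^\perp$. The edge data of (4.1) are therefore

$$\varepsilon_S=u'\varepsilon_0,\qquad \omega_S=\frac{*d\beta^\perp}{u'},\qquad u':=a^2\phi^4\big|_{r=a}. \tag{4.7}$$

Since $a^2\phi_\mu(a)^4=1$, (4.6) shows that $u'\to1$ uniformly in $C^{2,1/2}$. Comparing (4.7) with (3.4), we must arrange $u'=u$ and $J_n=0$.

## V. How the Collar Joins the Bulk

We use the following time-symmetric form of the gluing theorem of [15] and [16, Theorem 5.9 and the accompanying regularity results]. It is applied in the same way, for a cosmological background, in [20, Section 3].

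**Gluing theorem.** *Let $g_*$ be a smooth scalar-flat metric on $\bar\Omega$. Suppose that the solutions of $\nabla^2N=N\,\mathrm{Ric}(g_*)$ are the multiples of one positive function $N$. Fix a compact set $\Omega'\subset\Omega$. There are $k\ge2$, $C$ and a $C^k$ neighbourhood $\mathcal U$ of $g_*$ with the following property.*

*To every smooth $g\in\mathcal U$ with $R(g)$ supported in $\Omega'$ there corresponds a symmetric tensor $h(g)$, smooth when extended by zero outside $\Omega$. It depends continuously on $g$ from $C^k$ to $C^2$, and $\|h\|_{C^2}\le C\|g-g_*\|_{C^k}$. The function $R(g+h)$ is a constant multiple of $\zeta N$, for a weight $\zeta\ge0$ that is not identically zero.*

In particular, $g+h$ is scalar-flat as soon as the continuous functional

$$\mathcal O(g)=\int_\Omega N\,R(g+h(g))\,dV_{g_*} \tag{5.1}$$

vanishes.

We take $g_*=g_m$, which is Schwarzschild on $\Omega$, and check the hypothesis. Its Ricci tensor is a Codazzi tensor, with radial eigenvalue $-2m/s^3$ and tangential eigenvalue $m/s^3$. Commuting derivatives in $\nabla^2N=N\,\mathrm{Ric}$ gives $(R_{11}-R_{33})\nabla_2N=0$ in an orthonormal frame with first vector radial. So $N$ is radial. The tangential equation then makes it a multiple of $N=\sqrt{1-2m/s}$.

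Let $\chi_1(r)$ rise from zero near $r_3$ to one near $r_4$. We first compute (5.1) for the model interpolation

$$\tilde g_\mu=(1-\chi_1)g_\mu+\chi_1g_m .$$

The function $N$ annihilates the linearized scalar curvature of $h$. Put $v=(1-\chi_1)(\phi_\mu-\phi_m)$. The linearized scalar curvature of $\tilde g_\mu-g_m$ is $-8\phi_m^{-5}\Delta v$, up to terms quadratic in $\mu-m$. Hence

$$\mathcal O(\tilde g_\mu)=-8\int_\Omega N\phi_m\,\Delta v\,d^3x+O\big((\mu-m)^2\big).$$

Write $\phi_\mu=c_\mu+c'_\mu/r$ on $\Omega$, so that $c_\mu c'_\mu=\mu/2$. Then $N\phi_m=c_m-c'_m/r$ is harmonic, and Green's identity gives

$$\int_\Omega N\phi_m\,\Delta v\,d^3x=4\pi\big[c_m(c'_\mu-c'_m)+c'_m(c_\mu-c_m)\big]=2\pi(\mu-m)+O\big((\mu-m)^2\big).$$

Thus

$$\mathcal O(\tilde g_\mu)=-16\pi(\mu-m)+O\big((\mu-m)^2\big). \tag{5.2}$$

We now fix $\mu_0$ so small that the compact family $\{\tilde g_\mu\}_{\mu\in I}$ has these three properties:

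- It lies in $\mathcal U$.
- The error in (5.2) is less than $16\pi\mu_0$ in absolute value.
- The coordinate spheres in $\bar\Omega$ have positive mean curvature for $\tilde g_\mu+h(\tilde g_\mu)$.

These are open conditions. They persist when $\chi_1g_m$ is replaced by $\chi_1g_{\rm out}$, for $g_{\rm out}$ in some neighbourhood $\mathcal V$ of $g_m$. The edge data have played no part in the choice of $I$ or $\mathcal V$. For Theorem 1 we take $g_{\rm out}=g_m$.

### The fixed point

The interpolation we actually need is

$$g=(1-\chi_1)\,\phi^4e+\chi_1\,\bar u\,g_{\rm out}\qquad\text{on }\bar\Omega .$$

Its scalar curvature is supported in a fixed compact subset of $\Omega$. Let $d_n$ be $1/n$ plus the supremum of $\|u'-1\|_{C^2}$ over the parameter range of (4.6). Then $d_n\to0$. On the closed convex set

$$X_n=\{u:\|u-1\|_{C^2}\le d_n\}\times\{|t|\le t_0\}\times I$$

consider the map

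$$T_n(u,t,\mu)=\Big(u',\ \ t-\Gamma^{-1}J_n(u,t),\ \ \mu+\frac{\mathcal O(g)}{16\pi}\Big). \tag{5.3}$$

For large $n$, it is defined and sends $X_n$ into itself:

- For the first component, this is the definition of $d_n$.
- For the second, it follows from (3.2) and (3.6).
- For the third, it follows from (4.6), from $\bar u\to1$, and from the choice of $I$ and $\mathcal V$.

The functions $u'$ are bounded in $C^{2,1/2}$, so $T_n$ has precompact image. This bound and Lemma 2 also make $u'$ continuous in $C^2$, and the other two components are continuous. Schauder's theorem gives a fixed point, at which

$$u'=u,\qquad \beta^\perp=\beta,\qquad \mathcal O(g)=0. \tag{5.4}$$

The fixed point is smooth. To see this, put $F=\Phi_n\circ\Theta_t\circ\Psi_u$. Equation (3.4) reads

$$D^A(u^{-1}D_A\beta)=(w\circ F)\,u/\bar u .$$

If $u\in C^j$ with $j\ge2$, the coefficients and the right side are $C^j$, so $\beta\in C^{j,1/2}$. Then $\hat K\in C^{j-1,1/2}$, and $\phi\in C^{j+1,1/2}$ up to the boundary. Hence $u=u'\in C^{j+1}$, and we can iterate.

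Define $q$ to be $\phi^4e$ for $r\le r_3$, to be $g+h(g)$ on $\Omega$, and to be $\bar u\,g_{\rm out}$ for $r\ge r_4$. Take $K=\phi^{-2}\hat K[\psi]$, which vanishes for $r\ge r_2$. These are smooth maximal vacuum data. Rescale them to $(\bar u^{-1}q,\bar u^{-1/2}K)$. They now equal $(g_{\rm out},0)$ beyond $\Omega$. By (3.3), (3.4), (4.7) and (5.4), their edge data satisfy

$$\varepsilon_S=F^*\varepsilon_0,\qquad d\omega_S=F^*(w\varepsilon_0)=F^*d\omega .$$

Pull back by an extension of $F^{-1}$ that is the identity outside a thin collar. The edge data become

$$(\varepsilon_0,\ \omega-df) \tag{5.5}$$

for a smooth function $f$, since $H^1(S^2)=0$.

### The boundary is a horizon

The conditions are geometric, so we may check them before rescaling and pulling back.

The boundary is umbilic, being a round sphere in a conformally flat metric, and it is minimal by (4.2). Also $K_{AB}=0$ there by (4.3) and (4.5). This proves (H1).

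The trace of $K$ on every coordinate sphere is zero, so $\theta_+$ equals the mean curvature. For $r\le r_3$ this is

$$4\phi^{-3}\Big(\partial_r\phi+\frac{\phi}{2r}\Big).$$

For $\phi_\mu$, the bracket is positive when $r>a$ and equals $(r-a)/2r^2$ near $r=a$. For $\phi$, it vanishes at $r=a$. By (4.6), for large $n$ it has positive radial derivative on a fixed neighbourhood of $S$, and it is positive elsewhere.

On $\bar\Omega$ the mean curvature is positive by our choice of $I$ and $\mathcal V$. When $g_{\rm out}=g_m$, it is also positive beyond $\Omega$. This proves (H2) in the form required by each theorem. In the case $g_{\rm out}=g_m$, the maximum principle also excludes every closed minimal surface other than $S$.

## VI. Boosting the Slice at the Edge

It remains to remove the term $df$ in (5.5). Adding a constant, we may assume $f<0$.

The data extend smoothly through $S$ as vacuum data. Indeed, near $S$ we have $\hat K=r^{-2}(dr\otimes\alpha+\alpha\otimes dr)$ with $\alpha$ independent of $r$, and this formula also makes sense for $r<a$. Since $|\hat K|_e^2=2r^{-6}|\alpha|^2$, the equation for $\phi$ is invariant under the Kelvin transformation $\phi(x)\mapsto(a/r)\,\phi(a^2x/r^2)$. The boundary condition in (4.2) makes the reflected solution $C^1$ across $S$, and elliptic regularity makes it smooth. By local existence for the Einstein equations, a neighbourhood of $S$ lies in a smooth vacuum spacetime.

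Let $\tau$ be Gaussian time from $\Sigma$, and let $y$ be the distance from $S$ in $\Sigma$. Extend $f$ to be constant along the normals to $S$. Choose $\chi_2\ge0$ with compact support in $[0,1)$ such that $\chi_2(0)=0$, $\chi_2'(0)=1$ and $|\chi_2'|\le1$. Consider the slice

$$\Sigma':\qquad \tau=\lambda\,\chi_2(y/\lambda)\tanh f .$$

Its slope is at most $\max|\tanh f|+O(\lambda)$, so it is spacelike for small $\lambda>0$. It has boundary $S$, lies in $\tau\le0$, and agrees with $\Sigma$ outside a thin collar. Its normals at $S$ are

$$e_0'=\cosh f\,e_0+\sinh f\,\nu,\qquad \nu'=\sinh f\,e_0+\cosh f\,\nu .$$

For $W$ tangent to $S$, it follows that

$$\langle\nabla_We_0',\nu'\rangle=\langle\nabla_We_0,\nu\rangle+df(W). \tag{6.1}$$

So $\Sigma'$ has edge data $(\varepsilon_0,\omega)$. Condition (H1) is a property of $S$ in spacetime and is unchanged.

To verify (H2), label the leaves of $\Sigma$ by a function $U$ that increases outward and vanishes on $S$. Extend $U$ to a spacetime neighbourhood of $S$ so that it is constant on the outgoing null hypersurfaces through the leaves. Let $\theta$ be the expansion of their affinely parametrized generators $\nabla U$.

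Since $dU$ is null and nonzero, $U|_{\Sigma'}$ has no critical points. Take a collar of $\Sigma'$ bounded by $S$ and by an undeformed leaf. The level sets of $U$ foliate it by spheres, and $U>0$ away from $S$.

The generator through a point of $\Sigma'\setminus S$ in this collar reaches $\Sigma$ at an equal or later time, on a leaf where $\theta>0$. The Raychaudhuri equation says that $\theta$ does not increase towards the future. Hence $\theta>0$ on $\Sigma'\setminus S$.

At $S$, the same equation and (H1) give $(e_0+\nu)\theta=0$. Since $\nu'=e^{-f}\nu+\sinh f\,(e_0+\nu)$, we obtain $\nu'\theta=e^{-f}\,\nu\theta>0$. This proves (H2) and completes the proofs of Theorems 1 and 2. ∎

*Proof of the Corollary.* A maximal vacuum slice has $R(q)=|K|^2\ge0$. The theorem of Huisken and Ilmanen [21] applies to an asymptotically flat three-manifold with nonnegative scalar curvature whose connected boundary is its only closed minimal surface. It states that $M\ge m_0$, with equality only for the Schwarzschild metric. In the equality case $R(q)=0$, so $K=0$ and $\omega=0$. By (6.1), edge boosts preserve $\varepsilon$, $d\omega$ and $M$. This proves necessity.

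Theorem 1 supplies all triples with $M>m_0$. Those with $M=m_0$ and $d\omega=0$ are obtained from the Schwarzschild slice by a diffeomorphism and the boost constructed above. ∎

## VII. Final Remarks: Degeneracy and Complementarity

The degeneracy found in [1] runs along one orbit of the edge symmetry. Theorem 1 shows that *all* orbits of area $A$ meet the same level set of the Hamiltonian, and do so with identical fields outside a stretched horizon. Replacing $\omega$ by $\lambda\omega$, for instance, multiplies $\oint w^2\varepsilon$ by $\lambda^2$, while $A$, $M$ and the exterior stay fixed. The classical constraints, horizon stability and a bound on the energy therefore provide no cutoff on the Casimirs. A finite count of edge sectors needs some further input.

The bound $8\pi|J|\le A$ of [8] is also not a relation among edge observables. Take $\varepsilon=\varepsilon_0$ and $\omega=\lambda\sin^2\vartheta\,d\varphi$. Both are invariant under $W=\partial_\varphi$, and $\mathcal D_W=\lambda/3$ is arbitrary. By Theorem 1, these data occur on a strictly stable horizon of area $4\pi$, in a spacetime with zero ADM angular momentum. The hypothesis of [8] that fails is axial symmetry of the horizon metric.

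This has a bearing on the complementarity of [1], where an observer near the horizon must hold the boundary metric $\gamma$ fixed. On a stable marginally outer trapped sphere in vacuum, there is a function $f$ such that $X=\omega-df$ satisfies $|X|^2\le K_\gamma+\mathrm{div}X$, with $K_\gamma$ the Gauss curvature [17]. Integration gives the known bound

$$\inf_f\oint|\omega-df|_\gamma^2\,\varepsilon\le4\pi .$$

At fixed $\gamma$, stability thus limits the edge data. Theorem 1 shows that no limit survives once $\gamma$ is free, as it is for the asymptotic observer of [1]. Our horizons are as nearly round as one wishes, since their metrics are isometric to $(u/\bar u)\gamma_0$. What adjusts to large $\omega$ is the diffeomorphism $F$ that places this metric relative to the edge data.

These results are classical and concern initial data. The collar contains gravitational waves, so the spacetime is guaranteed to be Schwarzschild only in the domain of dependence of $s\ge s_*$. We have not treated a rotating bulk, and we make no claim about which orbits survive quantization.

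## References

[1] A. P. Balachandran, L. Chandar and A. Momen, *Edge states in gravity and black hole physics*, Nucl. Phys. B **461** (1996) 581.

[2] S. Carlip and C. Teitelboim, Class. Quantum Grav. **12** (1995) 1699.

[3] W. Donnelly and L. Freidel, JHEP **09** (2016) 102.

[4] W. Donnelly, L. Freidel, S. F. Moosavian and A. J. Speranza, *Gravitational edge modes, coadjoint orbits, and hydrodynamics*, arXiv:2012.10367.

[5] S. W. Hawking, M. J. Perry and A. Strominger, JHEP **05** (2017) 161.

[6] M. S. Klinger, J. Kudler-Flam and G. Satishchandran, arXiv:2601.07910.

[7] O. Hrytseniak, L. Mrini, A. Riello and M. Schiavina, *Reduction and superselection of General Relativity on a null surface with boundary*, arXiv:2612.10036.

[8] J. L. Jaramillo, M. Reiris and S. Dain, arXiv:1106.3743.

[9] C. Mantoulidis and R. Schoen, *On the Bartnik mass of apparent horizons*, arXiv:1412.0382.

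[10] P. Miao and N. Xie, *Bartnik mass via vacuum extensions*, arXiv:1907.02039.

[11] Lin, Ph.D. thesis (2024), as described in S. McCormick and M. Wolff, arXiv:2602.13096.

[12] A. I. Shnirelman, Russian J. Math. Phys. **1** (1993) 105; M. Dolce and T. D. Drivas, arXiv:2204.03587, Section 4.

[13] G. A. Burnett, J. Math. Phys. **30** (1989) 90; A. Touati, arXiv:2206.13062.

[14] J. Li and P. Yu, arXiv:1207.3164; C. Kehle and R. Unger, arXiv:2304.08455.

[15] J. Corvino, Commun. Math. Phys. **214** (2000) 137.

[16] P. T. Chruściel and E. Delay, Mém. Soc. Math. France **94** (2003).

[17] G. J. Galloway and R. Schoen, Commun. Math. Phys. **266** (2006) 571; L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. **12** (2008) 853.

[18] J. Moser, Trans. Amer. Math. Soc. **120** (1965) 286; S. Smale, Proc. Amer. Math. Soc. **10** (1959) 621.

[19] J. M. Bowen and J. W. York, Phys. Rev. D **21** (1980) 2047.

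[20] P. T. Chruściel and D. Pollack, arXiv:0710.3365.

[21] G. Huisken and T. Ilmanen, J. Differential Geom. **59** (2001) 353.
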